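\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,body={16cm,23.7cm}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\textbf{Group-monotonic sharing of joint costs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study additive methods for sharing the joint cost of several divisible goods. \textit{Group demand monotonicity} says that a group of agents cannot all lower their bills by all demanding more. The known characterizations based on this axiom rely on symmetry. We determine all the additive methods that satisfy it and the dummy axiom, for any number of agents and with no symmetry or continuity assumption. These methods charge marginal costs along a production plan that is revised only when a demand has been met, and that randomizes between at most two agents at a time. It suffices to impose the axiom on individuals and pairs. We also identify the members of the family that satisfy dummy independence, scale invariance, or symmetry.
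\end{abstract}

\newpage

\section{Introduction}

When several users share a facility, the bill of each one depends on what the others ask for. A sensible billing method should not reward inflated requests. \textit{Demand monotonicity} (Moulin, 1995; Friedman and Moulin, 1999) therefore requires that no agent pay less by demanding more. This leaves room for collusion, as two agents may raise their demands together and both shift costs onto a third. Moulin and Sprumont (2005) proposed \textit{group demand monotonicity} to rule that out. This paper determines which methods satisfy it.

We work within the classical additive theory. Each agent demands a quantity of a divisible good, cost shares are additive in the cost function, and an agent whose good is free to produce pays nothing. The best-known methods of this kind are the Aumann--Shapley method (Billera and Heath, 1982; Mirman and Tauman, 1982), the Shapley--Shubik method (Shubik, 1962), and the serial method (Moulin and Shenker, 1992; Friedman and Moulin, 1999). Every such method can be described as follows. For each profile of demands, we draw a path along which production grows from zero to that profile, and each agent pays the expected marginal costs of her own units (Haimanko, 2000; Friedman, 2004).

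Group demand monotonicity is known to be demanding. With integer demands, Moulin and Sprumont (2005) showed that the Aumann--Shapley and Shapley--Shubik methods violate it, whereas mixtures of nearby fixed paths satisfy it. Sprumont (2008) used it to characterize the \textit{nearly serial} methods in that model. With divisible goods, Sprumont (2010) used it to characterize the serial method. Both characterizations treat the agents symmetrically. Symmetry, however, is hard to justify when goods come in different units or users hold different rights. To our knowledge, the problem of describing all group-monotonic methods has remained open. We solve it for divisible goods.

The solution has two ingredients. The first limits randomization. Call a point a \textit{checkpoint} if the random path visits it for sure, and call the path \textit{narrow} if at most two agents are served between consecutive checkpoints. Group demand monotonicity forces narrowness at every profile. The second limits the use of information: the path cannot depend on the size of a demand that it has not yet met. Our most general result says that these two conditions are also sufficient, and it constructs all the methods that meet them. We call them \textit{sequential} methods.

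Familiar axioms select simple subfamilies. With \textit{dummy independence}, which makes the demand for a free good irrelevant to everybody, a single narrow path serves all profiles. If we also ask for \textit{scale invariance}, agents are split into priority classes. Each class is served by a weighted serial method, whose weights may be random only if the class has two members.

We obtain two further results. First, a method that is immune to individuals and pairs is immune to all groups. Second, the symmetric group-monotonic methods are those that follow the serial path until two agents remain, and then treat these two symmetrically. The characterization of the serial method follows as a special case.

Section 2 presents the model, the methods and the axioms. Section 3 contains the main characterizations, and Section 4 deals with small groups and with symmetry. Section 5 discusses related work and the scope of the results. The proofs are in the Appendix.

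\section{The model}

Let $N=\{1,\dots,n\}$, with $n\ge2$, be the set of \textbf{agents}. A \textbf{demand profile} is a vector $x\in\R^N_+$. A \textbf{cost function} is a nondecreasing and continuously differentiable function $C:\R^N_+\to\R_+$ with $C(0)=0$. We write $\mathcal C$ for the set of cost functions. A \textbf{method} $\varphi$ assigns to each pair $(C,x)$ a vector $\varphi(C,x)\in\R^N_+$ whose coordinates add up to $C(x)$. We write $|z|=\sum_i z_i$, and $z\wedge x$ for the coordinatewise minimum.

To accommodate priorities, we let production plans run in the compact cube $[0,\infty]^N$. A \textbf{path} from $a$ to $c$ is a compact connected subset $\gamma$ of this cube that is totally ordered by $\le$, with least element $a$ and greatest element $c$. For $a_i<t<c_i$, let $\gamma[i,t]$ be the first point of $\gamma$ whose $i$-th coordinate is $t$. A \textbf{random path} $\Gamma$ from $a$ to $c$ is a Borel lottery over such paths, for the Hausdorff topology. If $c$ is finite, the \textbf{charge} to agent $i$ along $\Gamma$ is
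$$
\E\int_{a_i}^{c_i}\partial_iC\big(\Gamma[i,t]\big)\,dt .
$$
Charges are nonnegative and add up to $C(c)-C(a)$. The \textbf{truncation} of $\Gamma$ at $x$ is the random path $\Gamma\wedge x=\{z\wedge x:z\in\Gamma\}$.

A \textbf{checkpoint} of $\Gamma$ is a point that lies on $\Gamma$ with probability one. The checkpoints form a compact, totally ordered set that contains both endpoints. A \textbf{gap} is a pair of distinct checkpoints with no other checkpoint between them. We say that $\Gamma$ is \textbf{narrow} if the two ends of each gap differ in at most two coordinates. Every deterministic path is narrow, and so is every random path along which only two agents move.

We consider three families of methods, starting with the simplest.

\medskip
\textbf{Hierarchical methods}. Fix an ordered partition of $N$ into classes. The classes are served one after the other, each in full. A class $B$ is served along the truncated ray $t\mapsto(tw)\wedge x_B$, for fixed weights $w\in\R^B_{++}$. If $B=\{i,j\}$, the slope $w_j/w_i$ may instead be drawn from a fixed distribution on $[0,\infty]$. Slope $0$ means that $i$ is served before $j$, and slope $\infty$ means the reverse. Agents pay the charges along the resulting path.

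\medskip
The \textbf{serial method} is the hierarchical method with one class and equal weights.

\medskip
\textbf{Fixed narrow methods}. Fix a narrow random path $\Gamma$ from $0$ to $(\infty,\dots,\infty)$. At each profile $x$, agents pay the charges along $\Gamma\wedge x$.

\medskip
In the third family, the plan may change when a demand is met. A \textbf{state} is a pair $(S,b)$, where $\emptyset\ne S\subseteq N$ is the set of agents still to be served and $b\in\R^N_+$ is the current production. A \textbf{protocol} assigns to each state a \textbf{plan} $\Gamma^{S,b}$, which is a narrow random path from $b$ to $(b_{N\setminus S},\infty_S)$. Plans at different states need not be related in any way.

\medskip
\textbf{Sequential methods}. Fix a protocol. Given $x$, start at $b=0$ and repeat the following stage until $b=x$.
\begin{enumerate}
\item Let $S=\{l:b_l<x_l\}$. Follow $\Gamma^{S,b}$ up to the first point $e$ at which $e_l=x_l$ for some $l\in S$.
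\item Let $b^+$ be the smallest vector such that $e\le b^+$ with probability one. Go from $e$ to $b^+$ in a straight line, and replace $b$ by $b^+$.
\end{enumerate}
Agents pay the charges along the resulting path.

\medskip
Each stage meets at least one more demand, so there are at most $n$ stages. If the plan is deterministic, then $b^+=e$. Otherwise, the second step lets one agent catch up, so that the next stage starts from a point that does not depend on the draw.

\begin{example}
Let $C(z)=z_1z_2z_3$ and $x=(1,2,3)$. The serial path goes through $(1,1,1)$ and $(1,2,2)$. Let $\varphi^H$ be the hierarchical method that serves agent $3$ first and then orders the other two by a fair coin. Let $\varphi^Q$ be the sequential method that follows the diagonal until some demand is met and then orders the remaining agents by a fair coin. The Shapley--Shubik method draws one of the six orders uniformly, and its path is not narrow.
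\begin{center}
\begin{tabular}{lccc}
\toprule
&\multicolumn{3}{c}{Cost shares}\\ \cmidrule{2-4}
Method & Agent 1 & Agent 2 & Agent 3\\
\midrule
Serial & $1/3$ & $11/6$ & $23/6$\\
$\varphi^H$ & $3$ & $3$ & $0$\\
$\varphi^Q$ & $1/3$ & $7/3$ & $10/3$\\
Shapley--Shubik & $2$ & $2$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

We turn to the axioms. The first two define the additive theory.

\medskip
\textbf{Additivity}. For all $C,C'\in\mathcal C$ and all $x$, $\varphi(C+C',x)=\varphi(C,x)+\varphi(C',x)$.

\medskip
\textbf{Dummy}. If $\partial_iC\equiv0$, then $\varphi_i(C,x)=0$ for all $x$.

\medskip
The next axiom is the object of our study.

\medskip
\textbf{Group demand monotonicity}. Let $\emptyset\neq T\subseteq N$. If $y_i>x_i$ for all $i\in T$ and $y_i=x_i$ for all $i\notin T$, then for each $C\in\mathcal C$ there is $i\in T$ such that
$$
\varphi_i(C,y)\ge\varphi_i(C,x).
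$$

To see what it excludes, let $C(z)=z_3\,g(z_1+z_2)$, where $g$ equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Under the Shapley--Shubik method, agents $1$ and $2$ pay $1/3$ each at $(1,1,1)$, but only $1/6$ each at $(2,2,1)$.

The remaining axioms serve to select subfamilies. They ask, respectively, that the demand for a free good be irrelevant, that a common change of units be irrelevant, and that identical agents pay the same.

\medskip
\textbf{Dummy independence}. If $\partial_iC\equiv0$, then $\varphi(C,x)$ does not depend on $x_i$.

\medskip
\textbf{Scale invariance}. For all $C$, $x$ and $\alpha>0$, $\varphi(C(\alpha\,\cdot),x)=\varphi(C,\alpha x)$.

\medskip
\textbf{Symmetry}. If $C$ is symmetric in $z_i$ and $z_j$, and $x_i=x_j$, then $\varphi_i(C,x)=\varphi_j(C,x)$.

\section{The main results}

We begin with the smallest family, which is obtained when both invariance axioms are imposed.

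\begin{theorem}\label{hier}
A method satisfies additivity, dummy, group demand monotonicity, dummy independence, and scale invariance if and only if it is a hierarchical method.
\end{theorem}

Without scale invariance, the path may bend, and different pairs of agents may be randomized along different stretches of it.

\begin{theorem}\label{fixed}
A method satisfies additivity, dummy, group demand monotonicity, and dummy independence if and only if it is a fixed narrow method.
\end{theorem}

The proof also shows that the truncations of a given random path from $0$ to $(\infty,\dots,\infty)$ define a group-monotonic method if and only if that very path is narrow. This gives a simple test. A proper mixture of two fixed paths is group monotonic exactly when, each time they part, only two agents are served until they meet again. A lottery over priority orders is group monotonic exactly when all the orders in its support respect one ordered partition into singletons and pairs.

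Both theorems rest on the following characterization, which uses no invariance axiom.

\begin{theorem}\label{general}
A method satisfies additivity, dummy, and group demand monotonicity if and only if it is a sequential method.
\end{theorem}

The reason for narrowness is as follows. Suppose that two agents raise their demands. As they cannot both gain, and shares are linear in the cost function, some weighted sum of their bills rises weakly for every cost function. If either of them may overtake the other along the random path, the two weights must be equal, so the pair cannot reduce its total bill. But it could do so if a third agent were served while one member of the pair is ahead of the other.

\section{Further results}

Group demand monotonicity constrains $2^n-1$ groups. Most of these constraints turn out to be redundant.

\begin{theorem}\label{pairs}
A method that satisfies additivity and dummy satisfies group demand monotonicity if and only if it does so for groups of one or two agents.
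\end{theorem}

For $n\ge3$, neither size can be omitted. The Shapley--Shubik method satisfies the axiom for individuals but not for pairs. For the reverse, serve agents $3,\dots,n$ one after the other, and then serve agents $1$ and $2$ along a straight segment. If a pair other than $\{1,2\}$ raises its demands, its earlier member pays no less. If $\{1,2\}$ does, its total bill does not fall. Yet the slope of the segment depends on demands that have not been met. By Lemma \ref{unmet} in the Appendix, the axiom must then fail for some individual.

We next describe the symmetric methods.

\medskip
\textbf{Serial methods with a final pair}. These are the sequential methods whose protocol has two properties. If $|S|\ne2$, the plan $\Gamma^{S,b}$ serves all the agents in $S$ at equal speed. If $|S|=2$, the distribution of $\Gamma^{S,b}-b$ is invariant under the exchange of the two agents.

\medskip
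The method $\varphi^Q$ of Example 1 belongs to this family.

\begin{theorem}\label{sym}
A method satisfies additivity, dummy, group demand monotonicity, and symmetry if and only if it is a serial method with a final pair.
\end{theorem}

Suppose that $n\ge3$ and add dummy independence. By Theorem \ref{sym}, the path is the diagonal whenever all demands are equal. By Theorem \ref{fixed}, every other profile is served by truncating that diagonal. Only the serial method remains. In our formulation of the axioms, this is the characterization due to Sprumont (2010).

\section{Discussion}

We have described all the additive methods that respect the dummy axiom and cannot be manipulated by a joint inflation of demands. A designer is free to choose weights and priorities, and to revise them in light of the demands already met. What she gives up, almost entirely, is the option to compromise between methods by averaging them.

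Several ingredients have antecedents. The representation by random paths is due to Wang (1999) for integer demands, and to Haimanko (2000) and Friedman (2004) for divisible goods. Fixed paths are studied by Friedman (2004) and Moulin and Sprumont (2005), and methods that charge incremental costs in sequence by Moulin (1999). The irrelevance of unmet demands is a path version of the independence of higher demands that underlies the serial formula of Moulin and Shenker (1992). Here it is derived from the axioms. Its first step, which concerns an agent's own demand, is the description of demand monotonicity in Friedman and Moulin (1999).

Theorem \ref{hier} resembles the description of asymmetric rationing methods in Moulin (2000), where priority classes with two members also enjoy extra freedom. The model and the axioms there are different. Our exception arises because two agents who are served by themselves share a total that they can only increase.

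Our results concern divisible goods. The proof of narrowness places a demand strictly between the quantities reached by two paths, which may be impossible with integer demands. The conclusion itself fails in that model, where the subsidy-free serial method randomizes among all agents within each round of units and is group monotonic (Moulin and Sprumont, 2005). We do not characterize the group-monotonic methods for integer demands.

\section*{Appendix. Proof of the results}

We collect some tools, prove Theorems \ref{general} and \ref{pairs} together, and then derive the other results.

\subsection*{Preliminaries}

We use one result from the literature.

\medskip
\noindent\textbf{Representation theorem} (Friedman, 2004; see also Haimanko, 2000). \textit{A method $\varphi$ satisfies additivity and dummy if and only if, for each $x$, there is a random path $\Gamma^x$ from $0$ to $x$ whose charges are $\varphi(C,x)$ for every $C\in\mathcal C$.}

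\medskip
For a path $\gamma$, let $\gamma(r)$ be its unique point with $|\gamma(r)|=r$. We refer to $r$ as time. The coordinates of $\gamma(r)$ are nondecreasing and $1$-Lipschitz in $r$. For paths with given finite endpoints, Hausdorff convergence is uniform convergence in $r$. The \textit{flow} of a random path $\Gamma$ from $a$ to $c$ is the list $\mu=(\mu_i)_{i\in N}$ of measures on $\R^N_+$ given by
$$
\int f\,d\mu_i=\E\int_{a_i}^{c_i} f\big(\Gamma[i,t]\big)\,dt=\E\int f(\Gamma(r))\,d\Gamma_i(r),
$$
where $f$ is extended by zero outside $\R^N_+$. If $c$ is finite and $f$ is continuously differentiable, then
\begin{equation}\label{balance}
\sum_{l\in N}\int\partial_lf\,d\mu_l=f(c)-f(a).
\end{equation}
We write $\mu^x$ for the flow of $\Gamma^x$, so that $\varphi_i(C,x)=\int\partial_iC\,d\mu^x_i$. Three facts will be used repeatedly.

\begin{itemize}
\item[(F1)] Let $i\in L\subseteq N$, and let $f\ge0$ be a smooth, compactly supported function of $z_L$. For large $K$,
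$$
C(z)=\int_0^{z_i}f(t,z_{L\setminus\{i\}})\,dt+K\sum_{l\in L\setminus\{i\}}z_l
$$
is a cost function that depends only on $z_L$, and $\varphi_i(C,x)=\int f\,d\mu_i^x$. In particular, $\varphi$ determines $\mu^x$.

\item[(F2)] The measure $\sum_l\mu_l$ is the integral over $r$ of the distribution of $\Gamma(r)$. As this distribution is continuous in $r$, the flow determines it. A finite point $z$ is a checkpoint if and only if $\Gamma(|z|)=z$ almost surely. Hence, for finite endpoints, checkpoints and narrowness depend only on the flow.

\item[(F3)] If $f$ is continuous with compact support in $\R^N_+$, then $\int f(\gamma[i,t])\,dt$ is a bounded continuous function of $\gamma$. Indeed, for all but countably many $t$ in its range, $\gamma$ has only one point with $i$-th coordinate $t$. For such $t$, $\gamma^m\to\gamma$ implies $\gamma^m[i,t]\to\gamma[i,t]$, and dominated convergence applies. Consequently, if $U$ is open and $\mu_i(U)=0$, no path in the support of $\Gamma$ moves in coordinate $i$ while in $U$.
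\end{itemize}

\begin{lemma}\label{exit}
Let $O=\{z:z_l<x_l\text{ for all }l\in S\}$. Let $\Gamma$ be a narrow random path that starts in $O$ and ends outside $O$, and let $e$ be its first point outside $O$. Then either $e$ is deterministic, or there is a gap $(a,c)$ with $a\in O$, $c\notin O$ and $a\le e\le c$. In particular, each point $\Gamma[j,t]$ has at most one random coordinate.
\end{lemma}

\begin{proof}
Let $a$ be the supremum of the checkpoints in $O$, which is itself a checkpoint. Every point of the path that precedes $a$ lies below a checkpoint in $O$, and thus in $O$. So $e=a$ if $a\notin O$. If $a\in O$, let $c$ be the least checkpoint outside $O$. Then $(a,c)$ is the required gap. For the last claim, take $O=\{z_j<t\}$. In the case of a gap, $j$ is one of the at most two coordinates in which $a$ and $c$ differ, and $e_j=t$.
\end{proof}

\begin{lemma}\label{limit}
Truncations of narrow random paths are narrow. Every sequence of narrow random paths has a subsequence that converges in distribution, and every such limit is narrow.
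\end{lemma}

\begin{proof}
Let $\Gamma$ be narrow, let $(a',c')$ be a gap of $\Gamma\wedge x$, and choose $r\in(|a'|,|c'|)$. Truncation maps checkpoints to checkpoints. Thus the continuous nondecreasing function $z\mapsto|z\wedge x|$ omits the value $r$ on the checkpoints of $\Gamma$, and some gap $(a,c)$ of $\Gamma$ has $|a\wedge x|<r<|c\wedge x|$. Then $a\wedge x\le a'\le c'\le c\wedge x$, so $a'$ and $c'$ differ in at most two coordinates.

Connectedness and total ordering are preserved by Hausdorff limits. So the space of paths is compact, and convergent subsequences exist. Let $\Gamma^m\to\Gamma$, with each $\Gamma^m$ narrow. If $z^m$ is a checkpoint of $\Gamma^m$ and $z^m\to z$, then $\E\,\mathrm{dist}(z,\Gamma)=\lim\E\,\mathrm{dist}(z,\Gamma^m)=0$, so $z$ is a checkpoint of $\Gamma$.

Let $(a,c)$ be a gap of $\Gamma$. Put $\|z\|=\sum_l\arctan z_l$ and choose $r\in(\|a\|,\|c\|)$. For large $m$, let $a^m$ be the last checkpoint of $\Gamma^m$ with $\|a^m\|\le r$, and $c^m$ the first with $\|c^m\|\ge r$. They differ in at most two coordinates. Along a subsequence they converge to checkpoints $a'\le a$ and $c'\ge c$ of $\Gamma$. Hence $a$ and $c$ differ in at most two coordinates.
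\end{proof}

\subsection*{Proof of Theorems \ref{general} and \ref{pairs}}

In the next three lemmas, $\varphi$ satisfies additivity, dummy, and group demand monotonicity for groups of one or two agents.

Let $i\ne j$, and let $x$ and $y$ be profiles with $0<x_i<y_i$, $0<x_j<y_j$, and $x_l=y_l$ for all other $l$. Put $\Delta_l(C)=\varphi_l(C,y)-\varphi_l(C,x)$. The set $\{(\Delta_i(C),\Delta_j(C)):C\in\mathcal C\}$ is a convex cone that misses the open negative quadrant. By separation, there are weights $\lambda_i,\lambda_j\ge0$, not both zero, such that
\begin{equation}\label{weights}
\lambda_i\Delta_i(C)+\lambda_j\Delta_j(C)\ge0\qquad\text{for all }C\in\mathcal C.
\end{equation}

\begin{lemma}\label{overtake}
Suppose that $\Gamma^y$ meets $A=\{z:z_i<x_i,\ z_j>x_j\}$ with positive probability. Then $\lambda_j\ge\lambda_i$. If $\lambda_j=\lambda_i$, then $\mu^y_k(A)=0$ for all $k\notin\{i,j\}$.
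\end{lemma}

\begin{proof}
Take smooth functions $g,h:\R_+\to[0,1]$ such that $g$ is nonincreasing and positive exactly on $[0,x_i)$, and $h$ is nondecreasing and positive exactly on $(x_j,\infty)$. Let $u$ be either the constant $1$ or the function $z_k/(1+z_k)$. Define
$$
f(z)=g(z_i)h(z_j)u(z),\qquad C(z)=g(0)-g(z_i)+f(z).
$$
Then $C\in\mathcal C$, because $C(0)=0$, $\partial_iC=g'(z_i)\,(h(z_j)u(z)-1)\ge0$, and the other partial derivatives are nonnegative too.

The term $g(0)-g(z_i)$ is charged to agent $i$ alone, who pays $g(0)$ for it at both $x$ and $y$. The gradient of $f$ vanishes on the box $[0,x]$. Thus (\ref{weights}) reads
\begin{equation}\label{test}
\lambda_i\int\partial_if\,d\mu_i^y+\lambda_j\int\partial_jf\,d\mu^y_j\ge0 .
\end{equation}
Moreover, $f(0)=f(y)=0$, so $\sum_l\int\partial_lf\,d\mu_l^y=0$ by (\ref{balance}).

With $u=1$, inequality (\ref{test}) becomes $(\lambda_j-\lambda_i)\int\partial_jf\,d\mu_j^y\ge0$. The integral is positive, because $\partial_jf\ge0$, $f$ becomes positive along every path that meets $A$, and $f$ can only increase through coordinate $j$. Hence $\lambda_j\ge\lambda_i$.

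If $\lambda_i=\lambda_j$, take $u=z_k/(1+z_k)$. Then (\ref{test}) becomes $\int\partial_kf\,d\mu_k^y\le0$. As $\partial_kf$ is nonnegative everywhere and positive on $A$, we get $\mu_k^y(A)=0$.
\end{proof}

\begin{lemma}\label{narrow}
For each profile $y$, $\Gamma^y$ is narrow.
\end{lemma}

\begin{proof}
All paths in this proof belong to the support of $\Gamma^y$.

\textit{Step 1. If $\gamma_i(r)<\gamma'_i(r)$ and $\gamma_j(r)>\gamma'_j(r)$, then near time $r$ both paths move only in coordinates $i$ and $j$.}

Choose $x_i\in(\gamma_i(r),\gamma_i'(r))$ and $x_j\in(\gamma'_j(r),\gamma_j(r))$, and let $x_l=y_l$ for all other $l$. Then $\gamma(r)$ lies in $\{z_i<x_i,\ z_j>x_j\}$ and $\gamma'(r)$ lies in $\{z_j<x_j,\ z_i>x_i\}$. Both sets are open, so $\Gamma^y$ meets each with positive probability. Lemma \ref{overtake}, applied in both directions, gives $\lambda_i=\lambda_j$. Both sets are therefore $\mu_k^y$-null for $k\notin\{i,j\}$, and (F3) gives the claim.

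\textit{Step 2. At each time, two paths either coincide or differ in exactly two coordinates.}

The coordinates of $\gamma(r)-\gamma'(r)$ add up to zero. Suppose that at least three are nonzero. Exchanging the paths if necessary, one coordinate $j$ is positive and two coordinates $i,k$ are negative. By Step 1 for $\{i,j\}$ and for $\{k,j\}$, near time $r$ both paths move only in coordinate $j$, and hence at unit speed. So $\gamma-\gamma'$ is constant near $r$. The set of times at which $\gamma-\gamma'$ takes this value is then open and closed in $[0,|y|]$. This contradicts $\gamma(0)=\gamma'(0)$.

\textit{Step 3. If $\gamma(r)$ differs from both $\gamma'(r)$ and $\gamma''(r)$, it differs from them in the same two coordinates.}

Suppose not. By Step 1, near time $r$ the path $\gamma$ moves only in coordinates common to the two pairs. So the pairs overlap, and we may call them $\{i,j\}$ and $\{i,k\}$. Then $\gamma'(r)$ and $\gamma''(r)$ differ in $j$ and $k$, and by Step 2 they agree in $i$. Thus
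\begin{equation}\label{triple}
\gamma-\gamma'=d\,(\mathbf 1_i-\mathbf 1_j),\qquad \gamma-\gamma''=d\,(\mathbf 1_i-\mathbf 1_k)
\end{equation}
at time $r$, where $d=\gamma_i-\gamma_i'\ne0$ and $\mathbf 1_l$ is the $l$-th unit vector.

Let $J$ be the set of times at which (\ref{triple}) holds with $d\ne0$. By continuity and Step 2, $J$ is an open subset of $(0,|y|)$. On $J$, Step 1 shows that $\gamma$ moves only in coordinate $i$ and $\gamma'$ only in coordinate $j$. So $d$ increases at unit rate on $J$. At both ends of a component of $J$, (\ref{triple}) holds by continuity, so $d=0$ at both ends. This is a contradiction.

\textit{Step 4. Conclusion.}

Let $(a,c)$ be a gap. At each time $r\in(|a|,|c|)$, every path differs from some other path. By Steps 2 and 3, there is a pair $P(r)$ such that any two paths that differ at time $r$ do so exactly in $P(r)$. By continuity and Step 2, $P$ is locally constant, and thus constant on $(|a|,|c|)$. By Step 1, no path moves in a coordinate outside $P$ during this interval. Hence $a$ and $c$ agree outside $P$.
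\end{proof}

We say that the flows are \textit{independent of unmet demands} if, whenever $x\le y$, the flows $\mu^x$ and $\mu^y$ agree on the set
$$
\{z:z_l<x_l\text{ for every }l\text{ such that }x_l<y_l\}.
$$

\begin{lemma}\label{unmet}
The flows are independent of unmet demands.
\end{lemma}

\begin{proof}
Raising demands one at a time, we may assume that $x$ and $y$ differ only in coordinate $i$. We may also assume that $0<x_i<y_i$. We must compare the flows on $\{z_i<x_i\}$.

\textit{Step 1. The flow of agent $i$.} Monotonicity for $\{i\}$ and (F1) give $\mu_i^x\le\mu_i^y$. Both measures give mass $x_i$ to $\{z_i<x_i\}$, so they agree on that set.

Now fix $j\ne i$. For $0<t<x_j$, put $X(t)=\Gamma^x[j,t]$ and $Y(t)=\Gamma^y[j,t]$. It remains to show that, for almost every $t$, their distributions agree on $\{z_i<x_i\}$.

\textit{Step 2. Coordinate $i$.} Let $f(z)=g(z_i)h(z_j)$, where $g$ is smooth with compact support in $[0,x_i)$, and $h$ is smooth with $h(0)=0$. Then $f(0)=f(x)=f(y)=0$. By Step 1, $\int\partial_if\,d\mu_i^x=\int\partial_if\,d\mu_i^y$. So (\ref{balance}) gives
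$$
\int_0^{x_j}h'(t)\,\E g(X_i(t))\,dt=\int_0^{x_j}h'(t)\,\E g(Y_i(t))\,dt .
$$
Hence, for almost every $t$, the distributions of $X_i(t)$ and $Y_i(t)$ agree on $[0,x_i)$.

Let $t^*$ be the supremum of those $t<x_j$ for which $Y_i(t)<x_i$ has positive probability, with $t^*=0$ if there is none. For almost every $t>t^*$, both $X(t)$ and $Y(t)$ lie outside $\{z_i<x_i\}$ almost surely. Only the values $t<t^*$ remain.

\textit{Step 3. The other coordinates.} Let $0<s<t^*$, and let $w$ be the profile obtained from $x$ by lowering $x_j$ to $s$. Then $y$ is obtained from $w$ by raising the demands of $i$ and $j$, and $\Gamma^y$ meets $\{z_i<w_i,\ z_j>w_j\}$ with positive probability. By Lemma \ref{overtake}, the weights in (\ref{weights}) for the profiles $w$ and $y$ satisfy $\lambda_j>0$. By dummy, $\varphi_j(C,w)\le\varphi_j(C,y)$ for every $C$ that does not depend on $z_i$.

Apply (F1) with $L=N\setminus\{i\}$. The projection of $\mu_j^w$ on the coordinates in $L$ is at most that of $\mu^y_j$. Both give mass $s$ to $\{z_j<s\}$, so they agree on that set. By Step 1 for agent $j$, $\mu_j^w$ and $\mu_j^x$ also agree on $\{z_j<s\}$. Letting $s$ increase to $t^*$, we find that $X_{-i}(t)$ and $Y_{-i}(t)$ have the same distribution for almost every $t<t^*$.

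\textit{Step 4. The joint distribution.} By Lemmas \ref{exit} and \ref{narrow}, $X(t)$ has at most one random coordinate. So $X_i(t)$ and $X_{-i}(t)$ are independent, and the same holds for $Y(t)$. Steps 2 and 3 now give the result.
\end{proof}

Sequential methods clearly satisfy additivity and dummy. Both theorems therefore follow once we show that, for a method satisfying these two axioms, the following statements are equivalent.
\begin{itemize}
\item[(a)] It satisfies group demand monotonicity.
\item[(b)] It satisfies group demand monotonicity for groups of one or two agents.
\item[(c)] Each $\Gamma^x$ is narrow, and the flows are independent of unmet demands.
\item[(d)] It is a sequential method.
\end{itemize}
It is immediate that (a) implies (b). Lemmas \ref{narrow} and \ref{unmet} show that (b) implies (c).

\begin{proof}[Proof that (c) implies (d)]
We first define the protocol. Given a state $(S,b)$ and an integer $M$, let $x^M$ be the profile equal to $M$ on $S$ and to $b$ elsewhere. Call the state \textit{regular} if $b$ is a checkpoint of $\Gamma^{x^M}$ for all large $M$. In that case, the part of $\Gamma^{x^M}$ beyond $b$ is narrow. Let $\Gamma^{S,b}$ be a limit of these parts along a subsequence. By Lemma \ref{limit}, it is a plan. At the other states, let the plan serve the agents in $S$ at equal speed.

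Fix $x$ and run this protocol. Suppose that a stage starts at a checkpoint $b$ of $\Gamma^x$, as the first stage does. We show that it ends at a checkpoint $b^+$ of $\Gamma^x$, and that its charges are those of $\Gamma^x$ between $b$ and $b^+$. Statement (d) then follows by induction on the stages.

Let $S=\{l:b_l<x_l\}$ and $O=\{z:z_l<x_l\text{ for all }l\in S\}$. For large $M$, the profile $x^M$ exceeds $x$ exactly on $S$, so $\mu^{x^M}$ and $\mu^x$ agree on $O$. The box $[0,b]$ lies in $O$. A random path from $0$ has $b$ as a checkpoint if and only if $\sum_l\mu_l([0,b])=|b|$. So $(S,b)$ is regular. By (F3), the plan $\Gamma^{S,b}$ and the part of $\Gamma^x$ beyond $b$ have the same flow $\nu$ on $O$. They therefore yield the same charges within $O$.

Let $e$ and $\tilde e$ be their respective first points outside $O$. For every smooth $f$,
$$
\E f(e)=f(b)+\sum_l\int_O\partial_lf\,d\nu_l=\E f(\tilde e).
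$$
Thus $e$ and $\tilde e$ have the same distribution. It remains to check that $\Gamma^x$ runs straight from $\tilde e$ to $b^+$.

This is trivial if $\tilde e$ is deterministic. Otherwise, Lemma \ref{exit} gives a gap $(a,c)$ of $\Gamma^x$ with $a\in O$ and $a\le\tilde e\le b^+\le c\le x$. Almost surely, some $l\in S$ has $\tilde e_l=x_l>a_l$. This $l$ is one of the at most two coordinates in which $a$ and $c$ differ, and $\tilde e_l=c_l$. So at most one coordinate moves between $\tilde e$ and $c$, and the path runs straight from $\tilde e$ through $b^+$.
\end{proof}

\begin{proof}[Proof that (d) implies (a)]
Let the group $T$ raise its demands from $x$ to $y$, and fix $C$. We may assume that $x_l>0$ for all $l\in T$, as an agent with zero demand pays nothing.

Run the protocol at $x$. Let $(S,b)$ be the state at the first stage whose end $b^+$ satisfies $b_i^+=x_i$ for some $i\in T$, and fix such an $i$. In the earlier stages, the plan is stopped by agents outside $T$. Those stages are therefore the same at $y$, and the run at $y$ also reaches $(S,b)$.

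Use the same draw of $\Gamma^{S,b}$ in both runs. Let $O_x=\{z:z_l<x_l\text{ for all }l\in S\}$, and define $O_y$ likewise. Let $e\le e'$ be the first points of the plan outside $O_x$ and outside $O_y$. Let $b'\ge b^+$ be the end of the stage at $y$. The two runs coincide up to $e$.

If $e_i=x_i$ almost surely, all that agent $i$ pays at $x$ accrues on this common part. Then $\varphi_i(C,y)\ge\varphi_i(C,x)$.

Suppose instead that $e_i<x_i$ with positive probability. As $b_i^+=x_i$, the point $e$ is not deterministic. Lemma \ref{exit} gives a gap $(a,c)$ of the plan with $a\in O_x$ and $a\le e\le b^+\le c$. Its ends differ in coordinate $i$ and in one other coordinate $j\in S$, and $e_j=x_j$ whenever $e_i<x_i$. In particular, $b_j^+=x_j\le c_j$. There are two cases.

\textit{Case 1: $j\notin T$.} Then $c_j\ge y_j$, so $e'\le b'\le c$ and $b'_j=x_j$. When $e_i=x_i$, agent $i$ pays nothing after $e$ at $x$. When $e_i<x_i$, we have $e'=e$, and both runs continue from $e$ in coordinate $i$ alone. One stops at $x_i$, and the other goes on to $b_i'\ge x_i$. So agent $i$ pays at least as much at $y$ for almost every draw.

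\textit{Case 2: $j\in T$.} At $x$, the demands of $i$ and $j$ are both met at $b^+$. From $a$ onward, they jointly pay $C(b^+)-C(a)$. At $y$, the run reaches $c$ if $c\in O_y$, and it reaches $b'\le c$ otherwise. Either way, it goes from $a$ to a point weakly above $b^+$ while serving only $i$ and $j$. Their joint bill at $y$ is thus at least their joint bill at $x$, and one of them pays no less.
\end{proof}

\subsection*{Proof of Theorem \ref{fixed}}

\begin{proof}
Let $\Gamma$ be any random path from $0$ to $(\infty,\dots,\infty)$, and consider the method defined by its truncations. It satisfies additivity and dummy. If $\partial_iC\equiv0$, the charges depend only on the projection of $\Gamma\wedge x$ that omits coordinate $i$, so dummy independence holds. For $x\le y$, the paths $\Gamma\wedge x$ and $\Gamma\wedge y$ coincide as long as $z_l<x_l$ for every $l$ with $x_l<y_l$. So the flows are independent of unmet demands.

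By the equivalence of (a) and (c), this method is group monotonic if and only if all truncations of $\Gamma$ are narrow. As $\Gamma\wedge(M,\dots,M)$ converges to $\Gamma$, Lemma \ref{limit} shows that this happens if and only if $\Gamma$ is narrow. In particular, fixed narrow methods satisfy the four axioms.

Now let $\varphi$ satisfy the four axioms, so that (c) holds. We claim that, for $x\le y$, the paths $\Gamma^x$ and $\Gamma^y\wedge x$ have the same flow. Fix $j$. We must show that $\Gamma^x[j,t]$ and $\Gamma^y[j,t]\wedge x$ have the same distribution for almost every $t<x_j$. By Lemma \ref{exit}, each has at most one random coordinate. So it suffices to compare them in each coordinate $k\neq j$.

Pass from $x$ to $y$ in three moves. First raise the demands outside $\{j,k\}$. By dummy independence and (F1) with $L=\{j,k\}$, the projection of $\mu_j$ on $(z_j,z_k)$ does not change. Next raise the demand of $j$, and then that of $k$. By independence of unmet demands, this projection does not change on $\{z_j<x_j,\ z_k<x_k\}$. Thus, for almost every $t<x_j$, the two distributions of coordinate $k$ agree on $[0,x_k)$. Both put their remaining mass on $x_k$, which proves the claim.

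By Lemma \ref{limit}, a subsequence of $\Gamma^{(M,\dots,M)}$ converges to a narrow random path $\Gamma$ from $0$ to $(\infty,\dots,\infty)$. Truncation is continuous. So, by the claim and (F3), $\Gamma\wedge x$ has flow $\mu^x$ for each $x$.
\end{proof}

\subsection*{Proof of Theorem \ref{hier}}

\begin{proof}
A hierarchical method is a fixed narrow method, as its path is random only within classes of two agents. Each realization of that path is invariant under $z\mapsto\alpha z$, so the method is scale invariant. Theorem \ref{fixed} gives the other axioms.

Now let $\varphi$ satisfy the five axioms. By Theorem \ref{fixed}, it is defined by a narrow random path $\Gamma$. By scale invariance, $\alpha\Gamma$ defines the same method for each $\alpha>0$. By (F1) and (F2), the truncations of $\Gamma$ and $\alpha\Gamma$ have the same flows and the same checkpoints. Since paths are closed, $z$ is a checkpoint of $\Gamma$ if and only if, for every integer $M$, $z\wedge(M,\dots,M)$ is a checkpoint of $\Gamma\wedge(M,\dots,M)$. The same is true of $\alpha\Gamma$. Hence the set $Z$ of checkpoints of $\Gamma$ satisfies $\alpha Z=Z$.

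Call a point of $\{0,\infty\}^N$ a corner. The corners in $Z$ are totally ordered. Let $a\le c$ be two consecutive ones, and let $B$ be the set of coordinates in which they differ. These sets $B$ form an ordered partition of $N$.

Suppose that $Z$ has another point $z$ between $a$ and $c$. The limits of $\alpha z$ as $\alpha\to0$ and as $\alpha\to\infty$ are distinct corners in $Z$ that lie weakly between $a$ and $c$. So they are $a$ and $c$, and $z_B\in\R^B_{++}$. The whole ray $\{\alpha z:\alpha>0\}$ lies in $Z$. Thus $B$ is served with weights $z_B$.

Otherwise, $(a,c)$ is a gap. Then $B$ is not a singleton, as a path that moves in one coordinate is deterministic. By narrowness, $B=\{i,j\}$. Let $\rho_t\in[0,\infty]$ be the $j$-th coordinate of $\Gamma[i,t]$. For each $\alpha$, equality of the flows shows that $\rho_{\alpha t}$ and $\alpha\rho_t$ have the same distribution for almost every $t$. As $\rho_t$ is left-continuous in $t$, this holds for every $t>0$. So $\rho_t$ is distributed as $t\rho_1$. The ray with random slope $\rho_1$ therefore gives agent $i$ the same charge as $\Gamma$ at every profile. It does so for agent $j$ too, because the two jointly pay the incremental cost of their class.
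\end{proof}

\subsection*{Proof of Theorem \ref{sym}}

\begin{proof}
By Theorem \ref{general}, a serial method with a final pair satisfies additivity, dummy, and group demand monotonicity. Let $x_i=x_j$. Agents $i$ and $j$ are served at equal speed until either both demands are met or they are the only agents left. In the latter case, they are served by a symmetric plan from a point with $b_i=b_j$. So the distribution of the path is invariant under the exchange of $i$ and $j$, and symmetry holds.

Now let $\varphi$ satisfy the four axioms. We first claim that, if $x_i=x_j$, every checkpoint $p$ of $\Gamma^x$ has $p_i=p_j$. Suppose that $p_i>p_j$. Take a smooth nondecreasing $g$ that equals $0$ on $[0,p_j]$ and $1$ on $[p_i,\infty)$, and let $C(z)=g(z_i)g(z_j)$. Then $\partial_iC$ vanishes both below and above $p$. So agent $i$ pays $0$ and agent $j$ pays $1$, which contradicts symmetry.

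Consider the protocol built in the proof that (c) implies (d). Only regular states $(S,b)$ with $|S|\ge2$ need attention. By the claim, each checkpoint of $\Gamma^{x^M}$, including $b$, has equal coordinates on $S$. The ends of a gap beyond $b$ would thus differ in every coordinate in $S$. If $|S|\ge3$, narrowness excludes such a gap, so the plan serves $S$ at equal speed.

Finally, let $S=\{i,j\}$ and $\mu=\mu^{x^M}$. Let $g$ and $h$ be smooth and nondecreasing, with $g(0)=h(0)=0$. Symmetry, applied to $g(z_i)h(z_j)+h(z_i)g(z_j)$, gives
$$
\int g'(z_i)h(z_j)\,d\mu_i+\int h'(z_i)g(z_j)\,d\mu_i=g(M)h(M).
$$
Identity (\ref{balance}), applied to $h(z_i)g(z_j)$, gives
$$
\int h'(z_i)g(z_j)\,d\mu_i+\int h(z_i)g'(z_j)\,d\mu_j=g(M)h(M).
$$
Hence $\int g'(z_i)h(z_j)\,d\mu_i=\int g'(z_j)h(z_i)\,d\mu_j$. This equality also holds for constant $h$. Such products span a dense subspace of the continuous functions on $[0,M]^2$. So the projections of $\mu_i$ and $\mu_j$ on $(z_i,z_j)$ are mirror images of each other.

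Beyond $b$, only $i$ and $j$ move, and $b_i=b_j$. The flow beyond $b$ is thus invariant under the exchange of $i$ and $j$. By (F3), so is the flow of $\Gamma^{S,b}$. Replace this plan by a fair lottery between itself and its mirror image. The new plan is narrow and symmetric, and it has the same flow. The proof that (c) implies (d) uses a plan only through its flow, so the new protocol still yields $\varphi$.
\end{proof}

\newpage
\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt}
\item Billera, L. J., Heath, D. C. (1982). Allocation of shared costs: a set of axioms yielding a unique procedure. \textit{Mathematics of Operations Research} 7, 32--39.
\item Friedman, E. J. (2004). Paths and consistency in additive cost sharing. \textit{International Journal of Game Theory} 32, 501--518.
\item Friedman, E., Moulin, H. (1999). Three methods to share joint costs or surplus. \textit{Journal of Economic Theory} 87, 275--312.
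\item Haimanko, O. (2000). Partially symmetric values. \textit{Mathematics of Operations Research} 25, 573--590.
\item Mirman, L. J., Tauman, Y. (1982). Demand compatible equitable cost sharing prices. \textit{Mathematics of Operations Research} 7, 40--56.
\item Moulin, H. (1995). On additive methods to share joint costs. \textit{Japanese Economic Review} 46, 303--332.
\item Moulin, H. (1999). Incremental cost sharing: characterization by coalition strategy-proofness. \textit{Social Choice and Welfare} 16, 279--320.
\item Moulin, H. (2000). Priority rules and other asymmetric rationing methods. \textit{Econometrica} 68, 643--684.
\item Moulin, H., Shenker, S. (1992). Serial cost sharing. \textit{Econometrica} 60, 1009--1037.
\item Moulin, H., Sprumont, Y. (2005). On demand responsiveness in additive cost sharing. \textit{Journal of Economic Theory} 125, 1--35.
\item Shubik, M. (1962). Incentives, decentralized control, the assignment of joint costs and internal pricing. \textit{Management Science} 8, 325--343.
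\item Sprumont, Y. (2008). Nearly serial sharing methods. \textit{International Journal of Game Theory} 37, 155--184.
\item Sprumont, Y. (2010). An axiomatization of the serial cost-sharing method. \textit{Econometrica} 78, 1711--1748.
\item Wang, Y. (1999). The additivity and dummy axioms in the discrete cost sharing model. \textit{Economics Letters} 64, 187--192.
\end{list}

\end{document}
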